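# A sharp detection law for nonstationary gravitational wave backgrounds from eccentric binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

An eccentric binary emits gravitational waves (GWs) unevenly along its orbit, so a gravitational wave background (GWB) made of such binaries fluctuates in time. Falxa, Quelquejay Leclere and Sesana estimated the fractional variance of these fluctuations as $\Delta\Omega^2\sim1/N$ for $N$ homogeneously distributed binaries, and assessed their detectability qualitatively. We replace both estimates with limit laws. We show that $\Delta\Omega^2$ scales as $N^{-2/3}$ and follows a one-sided stable distribution of index $3/4$. We then find the performance of the best possible test of nonstationarity with a pulsar timing array (PTA). For a long observation in which the GWB dominates $D$ modes of the data, the detection probability tends to $1-\exp(-\sqrt{N_c/N})$, with $N_c=\kappa^2[D/(6\ln D)]^3$ and $\kappa$ an explicit moment ratio of the source amplitudes. The law holds both against a stationary Gaussian GWB and against a circular population with the same spectrum. It equals the probability that at least one binary is resolvable, and a coherent single-source search attains it. For a PTA of any size, we also bound the power of every test and give the optimal large-$N$ statistic in closed form.

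## I. Introduction

The GW luminosity of an eccentric binary peaks once per orbit, at periapsis [1]. If the signal reported by PTAs [2] comes from supermassive black hole binaries, this modulation may leave a trace in the GWB. Falxa, Quelquejay Leclere and Sesana [3] quantified the trace through the fractional time variance $\Delta\Omega^2$ of the spectrum. They proposed that it is detectable when it exceeds the relative variance $\sigma_S^2$ of the measured GWB amplitude, and that it could reveal binaries which standard searches miss. They left the construction of a detection statistic open.

Related signatures include a time-dependent spectral model [4], correlations between frequency bins [5,6] and the four-point function [7]. Nearby binaries give the GWB heavy tails [8,9], and its time-averaged power has a stable limit law of index $3/2$ [10]. Cecchini et al. [11] found that model-agnostic tests of non-Gaussianity have little power, but their analysis does not cover multi-frequency tests. Other analyses combine bright sources with a Gaussian background [12,13] or truncate the likelihood in the number of events [14]. To our knowledge, none of these works determines how well the best test can do, which is our main goal.

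The closest mathematical results concern sparse signals in independent Gaussian coordinates [15,16]. In particular, Li and Fithian [17] found the limiting power of the maximum test for power-law amplitudes, and our law has the same form. In our problem, many nonorthogonal waveforms overlap in every mode. They also make up a finite share of the noise, and the null hypothesis reproduces their covariance.

Section II compares two measures of the power of one binary, and Sec. III derives the distribution of $\Delta\Omega^2$. Section IV gives the detection results, with proofs in the appendices. All results are analytic.

## II. GW from eccentric binaries

### A. Radiated power

Let a binary at distance $r$ contribute $p(t)/r^2$ to a chosen measure of power, where $p$ is continuous and has the orbital period. Write $m=\langle p\rangle$ and $v=\langle p^2\rangle-m^2$, with brackets denoting time averages.

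For the luminosity, Ref. [3] obtained $v/m^2=G^2(e)/F^2(e)-1$ in closed form. This ratio is $18e^2$ at small eccentricity $e$ and diverges as $(1-e^2)^{-3/2}$.

### B. Power in the timing residuals

Timing residuals are proportional to the first time derivative of the trace-free quadrupole $\mathcal I_{ij}$. Set the reduced mass, semimajor axis and mean motion to one. The separation $\boldsymbol\xi$ then obeys $\xi^2|\dot{\boldsymbol\xi}|^2=1-e^2\cos^2\mathcal E$ and $\boldsymbol\xi\cdot\dot{\boldsymbol\xi}=e\sin\mathcal E$, with $\mathcal E$ the eccentric anomaly. The direction-averaged residual power is proportional to

$$
\dot{\mathcal I}_{ij}\dot{\mathcal I}_{ij}=2\xi^2|\dot{\boldsymbol\xi}|^2+\tfrac23(\boldsymbol\xi\cdot\dot{\boldsymbol\xi})^2=2-\tfrac23e^2-\tfrac43e^2\cos2\mathcal E. \tag{1}
$$

Time averages carry the weight $(1-e\cos\mathcal E)\,d\mathcal E/2\pi$, so $\langle\cos2\mathcal E\rangle=0$ and $\langle\cos^22\mathcal E\rangle=1/2$. Hence

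$$
\frac{v}{m^2}=\frac{2e^4}{(3-e^2)^2}\le\frac12. \tag{2}
$$

The size of the fluctuations therefore depends strongly on how the data are filtered. The next section allows any choice of $p$, and Sec. IV does not require one.

## III. Gravitational wave background from eccentric binaries

### A. Time fluctuations

We take the binaries to form a Poisson process with mean number $3Nq(r)r^2dr$ on $0<r\le1$. The bounded function $q$ describes cosmology and evolution, and $q\to1$ as $r\to0$. The homogeneous population has $q=1$, with intrinsic parameters independent of $r$.

We assume that the orbital frequency $f_p$ has a density. The periods are then incommensurate with probability one, and the time variances add. Summing powers as in [3] gives

$$
\Delta\Omega^2=\frac{\sum_iv_i/r_i^4}{\big(\sum_im_i/r_i^2\big)^2}. \tag{3}
$$

This covers both the total power and the power in one frequency bin. Interference between binaries is absent from Eq. (3), but it is included in Sec. IV.

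### B. Distribution of the fluctuations

Let $\mathbb E_r$ be the average over binaries at distance $r$.

**Theorem 1.** *Suppose that $m$ and $v$ are bounded, that the law of $v$ converges as $r\to0$, and that $\bar m=3\int_0^1q\,\mathbb E_r[m]\,dr>0$. Then, as $N\to\infty$,*

$$
N^{2/3}\Delta\Omega^2\ \longrightarrow\ \frac{\big[\Gamma(1/4)\,\mathbb E_0v^{3/4}\big]^{4/3}}{\bar m^2}\,Z \tag{4}
$$

*in distribution, where $Z>0$ is the stable variable defined by $\mathbb Ee^{-sZ}=e^{-s^{3/4}}$.*

*Proof.* We use the standard Laplace-transform argument for Poisson sums [18]. Let $V$ be the numerator of Eq. (3) and set $\zeta=Nr^3$. Then

$$
-\ln\mathbb Ee^{-sN^{-4/3}V}=\int_0^Nq(r)\,\mathbb E_r\big[1-e^{-sv\zeta^{-4/3}}\big]\,d\zeta .
$$

The integrand is bounded by a multiple of $\min(1,\zeta^{-4/3})$, and $r\to0$ at fixed $\zeta$. By dominated convergence the integral tends to $\Gamma(1/4)s^{3/4}\mathbb E_0v^{3/4}$. The law of large numbers gives $N^{-1}\sum_im_i/r_i^2\to\bar m$ in probability. Taking the ratio proves Eq. (4). ∎

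For a homogeneous population with common $m$ and $v$, this gives

$$
\Delta\Omega^2\simeq0.62\,\frac{v}{m^2}\,N^{-2/3}Z. \tag{5}
$$

The $1/N$ scaling of [3] is correct for a shell at fixed distance. The sum over shells, however, is dominated by the nearest binaries, at $r\sim N^{-1/3}$, and these raise the fluctuations by a factor of order $N^{1/3}$. Since $\Pr(Z>z)\simeq z^{-3/4}/\Gamma(1/4)$, the scatter between realizations remains large at any $N$.

## IV. PTA sensitivity to time fluctuations

### A. Data model

Collect all post-fit residuals in a vector

$$
X=X_{\rm n}+\sum_ix_i. \tag{6}
$$

The noise $X_{\rm n}$ is Gaussian with covariance $\Sigma_{\rm n}$. The signals $x_i$ form a Poisson process with finite intensity $\nu$ and covariance $\Sigma_{\rm gw}=\int xx^T\nu(dx)$. Rotating a binary by $90^\circ$ about the line of sight reverses its signal, so random orientations make $\nu$ symmetric under $x\to-x$. At this stage the waveforms, pulsar terms, sampling and timing model are arbitrary.

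We whiten the data with the total covariance, so that $\Sigma_{\rm n}+\Sigma_{\rm gw}=I$, and suppose that $\Sigma_{\rm n}\succeq\eta I$ for some $\eta>0$. Write $x=\rho u$ with $|u|=1$. Then $\rho$ is the matched-filter signal-to-noise ratio (SNR) of a binary in the whole array, with the GWB counted as noise. It differs from the ratio of spectra called SNR in [3].

We describe the population by two numbers, $N_1$ and $M\ge1$, such that

$$
\nu(d\rho,du)=3N_1\rho^{-4}d\rho\,\pi_\rho(du),\qquad\int\pi_\rho(du)\le1,\qquad\int uu^T\pi_\rho(du)\preceq\frac IM. \tag{7}
$$

In words, the counts are at most Euclidean, with at most $N_1\rho^{-3}$ binaries above SNR $\rho$, and the signals are spread over at least $M$ modes.

For a homogeneous population, $x=y/r$, where $y$ is the signal at $r=1$. In that case $\Sigma_{\rm gw}=3N\,\mathbb E[yy^T]\preceq I$, and $\pi_\rho$ is the law of $y/|y|$ weighted by $|y|^3\mathbf 1_{|y|\le\rho}/\mathbb E|y|^3$. If $|y|\le y_{\max}$, then $\mathbb E[|y|yy^T]\preceq y_{\max}I/3N$. Equation (7) therefore holds with

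$$
N_1=N\,\mathbb E|y|^3=\kappa\Big(\frac D3\Big)^{3/2}N^{-1/2},\qquad M=\max\Big(1,\frac{3N_1}{y_{\max}}\Big), \tag{8}
$$

where

$$
D=\operatorname{tr}\Sigma_{\rm gw},\qquad\kappa=\frac{\mathbb E|y|^3}{(\mathbb E|y|^2)^{3/2}}. \tag{9}
$$

Here $D$ is the effective number of modes dominated by the GWB. The ratio $N/\kappa^2$ is a noise-weighted analogue of the effective source number of [10].

Let $P$ be the law of $X$. A stationary Gaussian GWB with the same spectrum gives the standard normal law $\gamma$. A *test* is any rule for rejecting this null hypothesis. We write $P_{\rm det}$ and $P_{\rm fa}$ for its rejection probabilities under $P$ and under the null. Our upper bounds also apply when the null spectrum is fitted, since such a test must control false alarms under $\gamma$ in particular.

### B. Arrays of any size

Define $\tau=\sqrt{2\ln M}$ and

$$
\psi(\rho)=\min\left\{\frac{\rho^4e^{\rho^2/2}}{\sqrt{24M}},\ \min\big(2,\,3e^{-(\tau-\rho)_+^2/4}\big)+\frac{\rho^2}{\sqrt{2M}}\right\},\qquad\Psi(M)=3\int_0^\infty\frac{\psi(\rho)}{\rho^4}\,d\rho. \tag{10}
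$$

The function $\Psi$ is bounded by an absolute constant. Splitting the integral at $\rho=1$ and $\rho=(1-\epsilon)\tau$ shows that $\Psi\le[2+o(1)]\tau^{-3}$ at large $M$.

**Theorem 2.** *(a) Under Eq. (7), every test satisfies*

$$
P_{\rm det}-P_{\rm fa}\le\frac{N_1\Psi(M)}{\eta+\sqrt\eta}. \tag{11}
$$

*(b) Fix the PTA. Take a homogeneous population in which $\sqrt N\,y$ has a fixed, bounded, nonzero law, so that the spectrum does not depend on $N$. Then the likelihood ratio is $dP/d\gamma=1+\mathcal B(X)+O(1/N)$ in $L^1(\gamma)$, where*

$$
\mathcal B(X)=\sqrt{\frac\pi2}\,N\,\mathbb E_y\left[|y|^3\,{}_1F_1\!\left(-\frac32;\frac12;\frac{(y\cdot X)^2}{2|y|^2}\right)\right]. \tag{12}
$$

*Thresholding $\mathcal B$ is optimal at every false-alarm probability, up to $O(1/N)$ in $P_{\rm det}$. The largest value of $P_{\rm det}-P_{\rm fa}$ is $\frac12\mathbb E_\gamma|\mathcal B|+O(1/N)$, which is of exact order $N^{-1/2}$.*

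Equation (12) supplies the detection statistic that was missing in [3]. It is a fixed function of the single-binary matched filter $y\cdot X/|y|$, averaged over templates.

### C. The sharp detection law

Consider now a sequence of PTAs and populations obeying Eq. (7), with $M\to\infty$, $\eta$ fixed, and $N_1\le K\tau^3$ for a constant $K$. Call a binary *loud* if $\rho>\tau/2$. We use two further conditions.

**(B) Template bank.** For each $\epsilon>0$ there are banks of $M^{1+o(1)}$ unit templates with the following property. The mean number of loud binaries whose $u$ lies farther than $\epsilon$ from the bank is at most $\epsilon+o(1)$.

**(S) Separation.** The mean number of loud binaries whose $u$ lies within $\epsilon$ of a normalized circular waveform tends to zero when $M\to\infty$ and then $\epsilon\to0$.

**Theorem 3.** *Suppose that the mean number of binaries with $\rho>\tau$ tends to $\lambda$.*

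*(a) Any sequence of tests with $P_{\rm fa}\le\alpha$ has*

$$
\limsup P_{\rm det}\le1-(1-\alpha)e^{-\lambda}. \tag{13}
$$

*(b) Under (B), a threshold on the largest matched-filter output achieves $P_{\rm fa}\to0$ and $P_{\rm det}\to1-e^{-\lambda}$. Rejecting at random with probability $\alpha$ when the threshold is not crossed attains Eq. (13).*

*(c) Replace the null by a circular population with the same covariance, which also obeys Eq. (7) with $N_1\le K\tau^3$. Assume (B) for both populations and (S) for the eccentric one. Among tests with $P_{\rm fa}\to0$, the largest limiting $P_{\rm det}$ is again $1-e^{-\lambda}$.*

Part (c) is needed because circular binaries are also discrete, so rejecting a Gaussian GWB does not establish eccentricity. In both cases the limit is the probability that at least one binary exceeds the single-source threshold $\tau$. Time-dependent spectra, frequency correlations and four-point functions cannot improve on it.

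### D. A homogeneous Keplerian population

We now apply Theorem 3 to nonevolving Keplerian binaries, the waveform model of [3], under the following assumptions.

- A fixed set of pulsars is observed at $n$ epochs with fixed spacing $\Delta t$. No timing model is fitted.
- The eigenvalues of the unwhitened noise covariance lie between two positive constants.
- Chirp masses are bounded and $0<e\le e_{\max}<1$. The frequency $f_p$ has a bounded density on an interval $[f_1,f_2]$ with $f_1>0$.
- Sky positions, orientations and mean anomalies are uniformly distributed. Pulsar terms are included.
- The parameter distribution is fixed, and all amplitudes are scaled by $N^{-1/2}$ to keep the GWB fixed.

The circular null may be any homogeneous population with the same spectrum, a source number $N'\gtrsim N_c$, and amplitudes bounded by a multiple of $N'^{-1/2}$.

**Corollary.** *Let $n\to\infty$ with $N_c/N$ tending to a finite limit. Against either null, the largest detection probability at vanishing false-alarm probability is*

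$$
\boxed{\;P_{\rm det}=1-\exp\left(-\sqrt{N_c/N}\right)+o(1),\qquad N_c=\kappa^2\left(\frac{D}{6\ln D}\right)^3.\;} \tag{14}
$$

Here $D$ is of order $n$, so the detectable population size grows almost as the cube of the observing time. At fixed spectrum, eccentricity enters Eq. (14) only through $\kappa$.

It follows that the criterion $\Delta\Omega^2\gtrsim\sigma_S^2$, applied to the total power, is neither necessary nor sufficient. The Fisher variance of the amplitude is $\sigma_S^2=2/\operatorname{tr}\Sigma_{\rm gw}^2\ge2/D$. At $N\sim N_c$, Theorem 1 gives $\Delta\Omega^2\sim(\ln D/D)^2\ll\sigma_S^2$, and yet detection has finite probability.

Conversely, fix the PTA, take $N$ large, and let $e\to1$ at fixed masses and frequencies. The luminosity-based $\Delta\Omega^2$ diverges. The residuals remain bounded by Eq. (1), so Eq. (11) keeps $P_{\rm det}-P_{\rm fa}$ at $O(N^{-1/2})$.

### E. Fourth-order statistics

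The time variance of a spectrogram is a quartic polynomial in the data. Suppose that Eq. (7) holds and that no binary has $\rho>\rho_c$. Then every polynomial $Q$ of degree at most four satisfies

$$
|\mathbb E_PQ-\mathbb E_\gamma Q|\le\frac{3N_1\rho_c}{\sqrt{24M}}\sqrt{\operatorname{var}_\gamma Q}. \tag{15}
$$

To see this, note that $P$ and $\gamma$ share their first three moments, and their fourth moments differ by $C_4=\int x^{\otimes4}\nu(dx)$. If $a$ is the symmetric quartic coefficient of $Q$, the shift in the mean is $a\cdot C_4$. The Hermite expansion gives $\operatorname{var}_\gamma Q\ge24|a|^2$. Finally, $(u\cdot u')^4\le(u\cdot u')^2$ and Eq. (7) give $|C_4|^2=\iint(x\cdot x')^4\nu(dx)\nu(dx')\le(3N_1\rho_c)^2/M$.

The loudest binary typically has $\rho_c\sim N_1^{1/3}$. For the Keplerian population, a shift of one standard deviation then requires $N\lesssim D^{9/4}$, well below $N_c$. This comparison concerns the usual SNR of a statistic, not its full distribution.

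## V. Conclusion

We obtained the limiting distribution of the time fluctuations of an eccentric GWB and the performance of the best test for them. The fluctuations scale as $N^{-2/3}$. In a long observation, they can be detected with the same limiting probability as a single binary, and a coherent search with eccentric templates is optimal. In this limit a nonstationarity search does not reveal a population that such a search would miss.

Theorem 3 and Eq. (14) are asymptotic. Their threshold depends on $\ln M$, so convergence should be slow, and they are not numerical forecasts for present PTAs. Theorem 2 applies to finite arrays. We have not shown that the bound is attained when the number of pulsars grows and their distances are unknown. We assumed Gaussian noise and unclustered sources throughout, and the optimal tests use a known covariance. Relaxing these assumptions is left for future work.

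## Appendix A: Comparison with a Gaussian background

Let $\|\cdot\|$ be the $L^1$ norm, so that every test has $P_{\rm det}-P_{\rm fa}\le\frac12\|P-\gamma\|$. Write $\gamma_C$ for the centered Gaussian with covariance $C$, and $\gamma_s$ when $C=sI$. For a finite symmetric intensity $\mu$ with covariance $\Sigma_\mu$, let $\Pi_\mu$ be the law of its Poisson sum.

### 1. Interpolation

We use a continuous form of Lindeberg's replacement method. Define

$$
\mathcal L_\mu f(X)=\int\mu(dx)\Big[f(X-x)-f(X)-\tfrac12(x\cdot\nabla)^2f(X)\Big],\qquad P_t=\gamma_{C+(1-t)\Sigma_\mu}*\Pi_{t\mu}.
$$

The logarithm of the characteristic function of $P_t$ has $t$-derivative $\int[\cos(k\cdot x)-1+\frac12(k\cdot x)^2]\mu(dx)$. Hence

$$
\partial_tP_t=\mathcal L_\mu P_t. \tag{A1}
$$

The operator $\mathcal L_\mu$ commutes with convolutions. For any finite signed measure $R$, it follows that

$$
\|\mathcal L_\mu(\gamma_s*R)\|\le\|\mathcal L_\mu\gamma_s\|\,\|R\|. \tag{A2}
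$$

If $C\succeq sI$, every $P_t$ is the convolution of $\gamma_s$ with a probability measure. Therefore

$$
\|\gamma_C*\Pi_\mu-\gamma_{C+\Sigma_\mu}\|\le\|\mathcal L_\mu\gamma_s\|. \tag{A3}
$$

### 2. Contribution of an SNR interval

Let $\mu$ be the part of $\nu$ with $\rho$ in an interval $J$. We claim that

$$
\|\mathcal L_\mu\gamma_s\|\le3N_1\int_J\rho^{-4}\psi(\rho/\sqrt s)\,d\rho. \tag{A4}
$$

By rescaling, it suffices to take $s=1$. Symmetry of $\mu$ gives

$$
\frac{\mathcal L_\mu\gamma}{\gamma}=\int\mu(dx)\,\ell_\rho(u\cdot X),\qquad\ell_\rho(z)=e^{-\rho^2/2}\cosh\rho z-1-\frac{\rho^2}2(z^2-1). \tag{A5}
$$

We must show that $\int\pi_\rho(du)\,\ell_\rho(u\cdot X)$ has $L^1(\gamma)$ norm at most $\psi(\rho)$.

Let $g$ be even, with zero Gaussian mean and orthonormal Hermite coefficients $g_k$. Mehler's formula gives

$$
\mathbb E_\gamma[g(u\cdot X)g(u'\cdot X)]=\sum_{k=2,4,\dots}g_k^2(u\cdot u')^k\le(u\cdot u')^2\operatorname{var}g .
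$$

By Eq. (7), $\iint(u\cdot u')^2\pi_\rho(du)\pi_\rho(du')\le1/M$. The Cauchy–Schwarz inequality then yields

$$
\mathbb E_\gamma\Big|\int\pi_\rho(du)\,g(u\cdot X)\Big|\le\sqrt{\operatorname{var}g/M}. \tag{A6}
$$

Since $\ell_\rho=\sum_{k=4,6,\dots}\rho^k\mathrm{He}_k/k!$, its variance is $\sum_{k=4,6,\dots}\rho^{2k}/k!\le\rho^8e^{\rho^2}/24$. This gives the first entry of $\psi$.

For the second entry, the quadratic term of $\ell_\rho$ has variance $\rho^4/2$ and contributes at most $\rho^2/\sqrt{2M}$. The function $c(z)=e^{-\rho^2/2}\cosh\rho z$ is positive with mean one, so $c-1$ contributes at most 2.

For $\rho\le\tau$ we improve the last bound by truncation, following Ingster [15]. Write $c=c_<+c_>$, according to whether $|z|\le\tau$ or $|z|>\tau$. Gaussian tail bounds and $M=e^{\tau^2/2}$ give

$$
\mathbb Ec_>\le e^{-(\tau-\rho)^2/2},\qquad\operatorname{var}c_<\le\sup c_<\le e^{\rho\tau-\rho^2/2}=Me^{-(\tau-\rho)^2/2}.
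$$

The centered part of $c_>$ contributes at most $2\mathbb Ec_>$. By Eq. (A6), the centered part of $c_<$ contributes at most $e^{-(\tau-\rho)^2/4}$. Their sum is at most $3e^{-(\tau-\rho)^2/4}$, which proves Eq. (A4).

## Appendix B: Proof of Theorem 2

**Part (a).** Take $\mu=\nu$ and $C=\Sigma_{\rm n}$, so that $P_0=\gamma$ and $P_1=P$. Equation (A4) gives $\|\mathcal L_\nu\gamma_s\|\le N_1\Psi s^{-3/2}$. The Gaussian factor of $P_t$ has covariance at least $(1-t+t\eta)I$. By Eqs. (A1) and (A2),

$$
\|P-\gamma\|\le N_1\Psi\int_0^1(1-t+t\eta)^{-3/2}dt=\frac{2N_1\Psi}{\eta+\sqrt\eta}.
$$

**Part (b).** Write $P_t=\gamma_{\eta/2}*R_t$, where $R_t$ is the same interpolation with $C=\Sigma_{\rm n}-\eta I/2\succeq\eta I/2$. Then $\|R_t-R_0\|\le t\|\mathcal L_\nu\gamma_{\eta/2}\|$. A second use of Eq. (A2) gives

$$
\|P-\gamma-\mathcal L_\nu\gamma\|\le\int_0^1\|\mathcal L_\nu(P_t-P_0)\|\,dt\le\frac{4N_1^2\Psi^2}{\eta^3}=O(1/N).
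$$

For a homogeneous population, Eq. (A5) reads

$$
\frac{\mathcal L_\nu\gamma}{\gamma}=3N\,\mathbb E_y\Big[|y|^3\int_{|y|}^\infty\rho^{-4}\ell_\rho\big(y\cdot X/|y|\big)\,d\rho\Big].
$$

Since $\mathbb E_\gamma|\ell_\rho|=O(\rho^4)$, extending the integral to $\rho=0$ changes it by $O(N\mathbb E|y|^4)=O(1/N)$ in $L^1(\gamma)$.

For $\operatorname{Re}s>0$, termwise integration gives

$$
\int_0^\infty\rho^{s-1}e^{-\rho^2/2}\cosh\rho z\,d\rho=2^{s/2-1}\Gamma(s/2)\,{}_1F_1\big(\tfrac s2;\tfrac12;\tfrac{z^2}2\big).
$$

Subtracting the first two Taylor terms in $\rho$, as in $\ell_\rho$, continues this identity to $-4<\operatorname{Re}s<-2$. Setting $s=-3$ and using $\Gamma(-3/2)=4\sqrt\pi/3$ gives Eq. (12).

A test that rejects with probability $\phi(X)$ therefore has $P_{\rm det}=P_{\rm fa}+\mathbb E_\gamma[\phi\mathcal B]+O(1/N)$. At fixed $P_{\rm fa}$, the middle term is maximized by thresholding $\mathcal B$. Finally, $\sqrt N\mathcal B$ is continuous, independent of $N$, of zero mean and positive at $X=0$. This proves the last statement. ∎

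## Appendix C: Proof of Theorem 3

Fix $0<\epsilon<1/2$ and set $\rho_*=(1-\epsilon)\tau$. Split the binaries into *faint* ($\rho\le1$), *intermediate* ($1<\rho\le\rho_*$) and *bright* ($\rho>\rho_*$). Denote their covariances by $\Sigma_f$, $\Sigma_m$ and $\Sigma_b$. Let $X_<$ be the data without the bright binaries, and let $P_<$ be its law.

### 1. The unresolved background is Gaussian

We show in three steps that $\|P_<-\gamma\|\to0$, using $N_1\le K\tau^3$ each time.

First, replace the faint binaries by a Gaussian with the same covariance. By Eqs. (A3) and (A4) with $s=\eta$, this changes the law by at most

$$
\frac{3N_1e^{1/(2\eta)}}{\eta^2\sqrt{24M}}\to0 .
$$

Second, Eq. (7) gives $\Sigma_m+\Sigma_b\preceq\beta I$ with $\beta=3N_1/M\to0$. The Gaussian part of the data now has covariance $\Sigma_{\rm n}+\Sigma_f\succeq(1-\beta)I$, so we may take $s=1-\beta$ for the intermediate binaries. For large $M$ we have $\rho_*/\sqrt s\le(1-\epsilon/2)\tau$. Replacing these binaries then costs at most

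$$
N_1\Big(3e^{-\epsilon^2\tau^2/16}+\frac{\tau^2}{\sqrt{2M}}\Big)\to0 .
$$

Third, the resulting law is $\gamma_{I-\Sigma_b}$. For $\beta\le1/2$, its relative entropy with respect to $\gamma$ is at most $\frac12\operatorname{tr}\Sigma_b^2$. Since $\operatorname{tr}\Sigma_b\le3N_1$, Pinsker's inequality gives

$$
\|\gamma_{I-\Sigma_b}-\gamma\|\le\sqrt{3N_1\beta}=\frac{3N_1}{\sqrt M}\to0 .
$$

### 2. Upper bounds

Let $\lambda_*$ be the mean number of bright binaries. Equation (7) gives $\lambda_*\le8K$ and $\lambda_*\le\lambda+O(\epsilon)+o(1)$. With probability $e^{-\lambda_*}$ there is no bright binary, and the data then have law $P_<$. Hence

$$
P_{\rm det}\le1-e^{-\lambda_*}+e^{-\lambda_*}[\alpha+o(1)].
$$

Letting $M\to\infty$ and then $\epsilon\to0$ proves (a).

The circular population also has no bright binary with probability at least $e^{-8K}$, and Sec. C1 applies to it. A test whose false-alarm probability vanishes under that population therefore also has vanishing false-alarm probability under $\gamma$. The upper bound in (c) now follows from (a).

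### 3. Attaining the bounds

Take a bank $B$ from condition (B), closed under $b\to-b$. Let $\hat b$ maximize $b\cdot X$, and set the threshold at $(1+\epsilon)\tau$. Under $\gamma$, the threshold is crossed with probability at most $|B|M^{-(1+\epsilon)^2}\to0$.

Under $P$, Sec. C1 lets us treat $X_<$ as standard normal and independent of the bright binaries. Say that a bright binary $i$ *touches* the template $b$ if $|b\cdot u_i|>1/\tau$. By Eq. (7) and Markov's inequality, the mean number touching a given template is at most $\omega=8K\tau^2/M$. We then have three estimates.

- The mean number of touched templates is at most $|B|\omega=M^{o(1)}$. The largest $|b\cdot X_<|$ among them is therefore $o(\tau)$ in probability.
- The mean number of templates touched by two binaries is at most $|B|\omega^2\to0$.
- Bright binaries that do not touch $b$ contribute at most $\sum_i\rho_i/\tau$ to $|b\cdot X|$. This sum has mean at most $6K$.

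Also, $\max_bb\cdot X_<\le\tau+o(\tau)$ in probability. Thus, in probability and uniformly over the bank,

$$
b\cdot X=\rho_i\,b\cdot u_i+o(\tau)\quad\text{if $i$ touches $b$},\qquad b\cdot X\le\tau+o(\tau)\quad\text{if $b$ is untouched}. \tag{C1}
$$

By (B), outside an event of probability $\epsilon+o(1)$, every bright binary has a template $b_i$ with $b_i\cdot u_i\ge1-\epsilon^2/2$. Equation (C1) then shows that any binary with $\rho_i>(1+2\epsilon)\tau$ causes a crossing. Such a binary exists with probability at least $1-e^{-\lambda}-O(\epsilon)-o(1)$. Letting $\epsilon$ decrease slowly with $M$ proves (b).

For (c), use the union of the banks of the two populations. If the threshold is crossed, Eq. (C1) shows that $\hat b$ is touched by some binary $i$. The inequality $\hat b\cdot X\ge b_i\cdot X$ gives $\hat b\cdot u_i\ge1-\epsilon^2/2-o(1)$, and so $|\hat b-u_i|\le2\epsilon$. This holds under either population, outside an event of probability $\epsilon+o(1)$.

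Reject the circular null when the threshold is crossed and $\hat b$ is farther than $2\epsilon$ from every normalized circular waveform. Then $P_{\rm fa}\le\epsilon+o(1)$. Under the eccentric population, the extra requirement can fail only on the exceptional event above, or when a bright binary lies within $4\epsilon$ of a circular waveform. Condition (S) makes the latter probability vanish as $\epsilon\to0$. ∎

## Appendix D: Proof of the corollary

The unwhitened signal at $r=1$ is $N^{-1/2}w(2\pi f_pt_j)$, where $w$ is $2\pi$-periodic, has zero mean and has one component per pulsar. The antenna patterns are bounded and $e\le e_{\max}$, so the functions $w$ and $w'$ are uniformly bounded. The Fourier coefficients thus obey $|w_k|\le C/|k|$. Below, $C$ denotes constants independent of $n$ and $N$.

### 1. Number of modes

For a data vector $a=(a_j)$, let $\hat a(f)=\sum_ja_je^{2\pi ift_j}$. Averaging over the mean anomaly gives, before whitening,

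$$
a^T\Sigma_{\rm gw}a=3\sum_{k\ne0}\mathbb E|\hat a(kf_p)\cdot w_k|^2\le C\sum_{k\ge1}k^{-2}\,\mathbb E|\hat a(kf_p)|^2\le C|a|^2 .
$$

The last step uses the bounded density of $f_p$ and Parseval's identity on each period of $\hat a$.

The eigenvalues of the total covariance therefore lie between two positive constants, and $\eta$ is bounded below. It follows that $y_{\max}^2$ and $\mathbb E|y|^2$ are both of order $n/N$. By Eqs. (8) and (9), $D$ and $M$ are of order $n$, and $\kappa$ is bounded.

Since $y_{\max}\to0$, the mean number of binaries above $\tau$ is exactly $N_1/\tau^3$. Using $\ln M/\ln D\to1$, we find

$$
\frac{N_1}{\tau^3}=[1+o(1)]\sqrt{N_c/N}.
$$

### 2. Template bank

By the Arzelà–Ascoli theorem, the functions $w$ have a finite uniform $\delta$-net, whose size does not depend on $n$. Combine it with a frequency grid of spacing $\delta/(n\Delta t)$. The resulting $O_\delta(n)$ waveforms approximate every $y$ to within $C\delta\sqrt{n/N}$.

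If $|y|\ge\sqrt{\delta n/N}$, the direction $u$ is approximated to within $C\sqrt\delta$. The remaining sources contribute at most $C\delta^{3/2}$ to the mean number of loud binaries. This proves (B).

The circular population has the same covariance and bounded scaled amplitudes, and its sampled waveforms depend on frequency only modulo $1/\Delta t$. The same estimates apply to it, with $N'$ in place of $N$. We use the smaller of the two values of $M$.

### 3. Separation from circular waveforms

The $k$th Fourier coefficient of $\xi^2$ is $-2J_k(ke)/k^2$, which is nonzero for $0<e<1$. Each harmonic of $\mathcal I_{ij}$ is therefore a nonzero tensor. Its projection on a pulsar's response is a nonzero analytic function of the orientation, and the pulsar-term factor vanishes only on a null set of sky positions. Thus $w_1\ne0$ and $w_2\ne0$ with probability one.

Every sampled circular waveform $s$ is annihilated, for some angle $\varphi$, by the operator

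$$
(A_\varphi s)_j=s_{j+1}-2\cos\varphi\,s_j+s_{j-1},
$$

whose norm is at most 4. Let $\varphi_p=2\pi f_p\Delta t$, which is almost surely an irrational multiple of $\pi$. Equidistribution gives

$$
\frac1n|A_\varphi w|^2\to4\sum_{k\ne0}|w_k|^2(\cos k\varphi_p-\cos\varphi)^2 .
$$

The convergence is uniform in $\varphi$, because both sides are quadratic polynomials in $\cos\varphi$. The limit has a positive minimum, since $\cos\varphi_p\ne\cos2\varphi_p$.

For almost every binary, the distance from $u$ to the circular waveforms therefore has a positive lower limit. Moreover, the mean number of loud binaries in any set of parameters is at most $C$ times the probability of that set. Fatou's lemma now gives (S), and Theorem 3 yields Eq. (14). ∎
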